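\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A constrained mean curvature flow in a ball for every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Guan--Li type mean curvature flow of star-shaped capillary hypersurfaces in the unit ball exists for all time and converges exponentially to a spherical cap, for every contact angle $\theta\in(0,\pi)$. This removes the restriction $|\cos\theta|<\frac{3n+1}{5n-1}$ from a theorem of Wang and Weng. The result is a special case of a theorem on conformally flat half-spaces, which also gives the full range of angles in geodesic balls of all space forms and in horoballs. The proof uses a weighted form of the capillary support function of Mei, Wang and Weng.
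\end{abstract}

\maketitle

\section{Introduction}

Since Huisken's work on convex hypersurfaces \cite{Hui84,Hui87}, flows by mean curvature have been a standard way of deforming a hypersurface into a solution of an isoperimetric problem. Guan and Li \cite{GL} found that the volume constraint can be imposed by a local term. Their flow
\begin{equation}\label{GL}
\partial_t x=(n-H\ip{x}{\nu})\nu
\end{equation}
preserves volume and decreases area because of the Minkowski formulas, and it takes every closed star-shaped hypersurface of $\R^{n+1}$ to a sphere. Guan, Li and Wang \cite{GLW} extended it to warped products.

This paper is about the version of \eqref{GL} for a liquid drop in a spherical container. Throughout, $n\geq2$.

\begin{defn}
Let $B$ be a domain with outward unit normal $N$. A compact connected embedded hypersurface $\Sigma\subset\overline B$ with $\Sigma\cap\partial B=\partial\Sigma\neq\emptyset$ and unit normal $\nu$ is \emph{capillary} with contact angle $\theta\in(0,\pi)$ if $\ip{\nu}{N}=-\cos\theta$ along $\partial\Sigma$.
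\end{defn}

Let $\B^{n+1}$ be the unit ball, with position vector $y$, and fix $a\in\Sp^n$. The vector field
\[
X_a=\ip{y}{a}y-\tfrac12(1+|y|^2)a
\]
is conformal and tangent to $\Sp^n$. A hypersurface is \emph{star-shaped with respect to $a$} if $\ip{X_a}{\nu}>0$. The Minkowski formula of Wang and Xia \cite{WX19} leads to the volume preserving flow
\begin{equation}\label{ballflow}
\left\{\begin{aligned}
(\partial_t y)^\perp&=\big(n\ip{y}{a}+n\cos\theta\ip{\nu}{a}-H\ip{X_a}{\nu}\big)\nu&&\text{on }\Sigma_t,\\
\ip{\nu}{y}&=-\cos\theta&&\text{on }\partial\Sigma_t .
\end{aligned}\right.
\end{equation}
For $\theta=\frac\pi2$, Wang and Xia \cite{WX22} proved that star-shaped solutions converge to spherical caps. Wang and Weng \cite{WW} treated the angles with
\begin{equation}\label{restriction}
|\cos\theta|<\frac{3n+1}{5n-1}
\end{equation}
and left the other angles open. Hu, Wei, Yang and Zhou \cite{HWYZ} reached all $\theta\in(0,\frac\pi2]$, but only for strictly convex initial data. Our first result settles the problem.

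\begin{thm}\label{thmball}
Let $\theta\in(0,\pi)$, and let $\Sigma_0\subset\overline{\B}{}^{n+1}$ be a smooth capillary hypersurface with contact angle $\theta$ that is star-shaped with respect to $a$. Then the solution of \eqref{ballflow} starting from $\Sigma_0$ exists and is star-shaped for all time. It converges smoothly and exponentially fast to the spherical cap or flat disk around $a$ that has contact angle $\theta$ and encloses the same volume as $\Sigma_0$.
\end{thm}

We deduce this from a theorem in which the container is described by a conformal factor. Let $E=(0,\dots,0,1)$, and let $e=-E$ be the outward normal of the half-space $\R^{n+1}_+=\{x_{n+1}>0\}$. Here \emph{star-shaped} means that $\Sigma$ is a radial graph $\{\exp(\varphi(z))z\}$ over the closed hemisphere $\overline{\Sp}{}^n_+$. We write $\widehat\Sigma$ for the closed region under the graph and $\widehat{\partial\Sigma}=\widehat\Sigma\cap\partial\R^{n+1}_+$. Using Euclidean quantities, set
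\begin{equation}\label{defs}
u=\ip{x}{\nu},\qquad \xi=\nu+\cos\theta\, e,\qquad w=\ip{\xi}{\nu},\qquad Z=wx-u\xi .
\end{equation}
The field $Z$ is tangent to $\Sigma$. Given a positive function $\Phi$, we put the metric $\tilde g=\Phi^{-2}|dx|^2$ on the half-space and consider the flow
\begin{equation}\label{flow}
\left\{\begin{aligned}
(\partial_t x)^\perp&=\Phi^{n+1}\dv_{\Sigma_t}(\Phi^{-n}Z)\,\nu&&\text{on }\Sigma_t,\\
\ip{\nu}{e}&=-\cos\theta&&\text{on }\partial\Sigma_t .
\end{aligned}\right.
\end{equation}
When $\Phi=1$ this is the half-space flow of Mei, Wang and Weng \cite{MWW}, who proved its convergence for all angles. When $\Phi=\frac12|x+E|^2$ it is \eqref{ballflow}, by Proposition \ref{mobius} below. For every $\Phi$, the caps
\[
C_r=\{x\in\overline{\R}{}^{n+1}_+:\ |x-r\cos\theta\,e|=r\},\qquad r>0,
\]
are static solutions. They foliate $\overline{\R}{}^{n+1}_+\setminus\{0\}$, and we denote the radial function of $C_r$ by $\varphi_r=\varphi_1+\log r$. Our only structural assumption concerns the function
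\begin{equation}\label{Lambda}
\Lambda=\Phi-\ip{D\Phi}{x}+D^2\Phi(x,x).
\end{equation}

\begin{thm}\label{thmmain}
Let $\theta\in(0,\pi)$ and $0<r_1<r_2$, and let $\A=\bigcup_{r_1\le r\le r_2}C_r$. Suppose that $\Phi$ is smooth and positive on $\widehat{C_{r_2}}$ and that $\Lambda>0$ on $\A$. Let $\Sigma_0\subset\A$ be a smooth star-shaped capillary hypersurface with contact angle $\theta$. Then the solution of \eqref{flow} exists for all time, stays in $\A$, and satisfies
\begin{equation}\label{gradest}
\ip{x}{\nu}\ge c\min\{t,1\}.
\end{equation}
If $C_{r_\infty}$ is the cap enclosing the same $\tilde g$-volume as $\Sigma_0$, then for every $k$
\begin{equation}\label{expconv}
\|\varphi(\cdot,t)-\varphi_{r_\infty}\|_{C^k}\le K_k\exp(-ct),\qquad t\ge1 .
\end{equation}
The constants $c>0$ and $K_k$ depend only on $n,\theta,r_1,r_2,\Phi$, and $K_k$ also on $k$.
\end{thm}

In particular the estimates do not depend on the slope of $\Sigma_0$. The condition $\Lambda>0$ says that $1/|x|_{\tilde g}$ has positive second derivative along the flow of the dilation field $x$. For a warped product $d\rho^2+\phi(\rho)^2g_{\Sp^n}$ it reads $\phi'^2-\phi\phi''>0$. This is the strict form of the condition used for the gradient estimate of closed hypersurfaces in \cite{GLW}, so no further hypothesis is needed to accommodate the contact angle.

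Metrics of constant curvature correspond to quadratic functions:
\begin{equation}\label{quadratic}
\Phi=\tfrac\alpha2|x|^2+\ip{b}{x}+\gamma,\qquad\text{for which}\qquad \Lambda=\tfrac\alpha2|x|^2+\gamma .
\end{equation}
The curvature of $\tilde g$ is $K=2\alpha\gamma-|b|^2$, and the boundary is totally umbilical with principal curvature $\kappa=\ip bE$. The standard models are as follows.
\[
\begin{array}{l|l|l}
\text{container}&\Phi&\Lambda\\ \hline
\text{geodesic ball, }\lambda=\sqrt{K+\kappa^2}&\frac\lambda2(1+|x|^2)+\kappa x_{n+1}&\frac\lambda2(1+|x|^2)\\[2pt]
\text{horoball}&1+x_{n+1}&1\\[2pt]
\text{hyperbolic half-space}&\frac12(1-|x|^2)&\frac12(1-|x|^2)
\end{array}
\]
The complement of a ball or horoball is obtained by reversing the sign of the term in $x_{n+1}$.

\begin{cor}\label{corforms}
Let $\theta\in(0,\pi)$. In a geodesic ball of any space form, and in a horoball, flow \eqref{flow} starting from any smooth star-shaped capillary hypersurface exists for all time and converges smoothly and exponentially to a cap $C_r$. In a hyperbolic half-space, and in the complement of a geodesic ball or horoball, the same holds if the initial hypersurface is enclosed by a cap $C_{r_2}$ with $\Phi>0$ on $\widehat{C_{r_2}}$.
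\end{cor}

These flows were studied under restrictions on the angle by Qiang--Weng--Xia \cite{QWX} and Mei--Weng \cite{MW} in geodesic balls, by Guo \cite{Guo} in horoballs, and by Chai--Chen \cite{CC} in the hyperbolic half-space. In constant curvature the flow decreases the capillary energy
\[
\mathcal E(\Sigma)=|\Sigma|_{\tilde g}-\cos\theta\,|\widehat{\partial\Sigma}|_{\tilde g},
\]
so the isoperimetric inequalities obtained from these flows now extend to all angles.

\begin{cor}\label{coriso}
Let $\Sigma$ be a smooth star-shaped capillary hypersurface as in Corollary \ref{corforms}, with any contact angle $\theta\in(0,\pi)$. If $C_r$ encloses the same volume as $\Sigma$, then
\[
\mathcal E(\Sigma)\ge\mathcal E(C_r),
\]
and equality forces $\Sigma$ to be totally umbilical.
\end{cor}

In balls, the minimizers of $\mathcal E$ are already known by other methods (see \cite{BS,WX19}, and \cite{GWX} for stable hypersurfaces in horoballs). What is new there is the convergence of the flow.

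The difficulty behind \eqref{restriction} is the gradient estimate. We start from the key observation of \cite{MWW}: the \emph{capillary support function} $\bar u=u/w$ satisfies a homogeneous Neumann condition for every angle. When $\Phi=1$ it is also a supersolution, and the maximum principle applies at once. For other $\Phi$, the coefficient of $\bar uH$ in its evolution equation changes and that argument no longer applies. We show that the weight $\Phi/|x|^2$ cancels this term to leading order. The weight destroys the Neumann condition, and we restore a favourable boundary inequality with a thin boundary layer. The layer has a large normal derivative, but only its derivative along rays enters the interior estimate at leading order, and this is as small as we wish.

Several ingredients come from earlier work. The passage from the ball to the half-space by a M\"obius map is used in \cite{WX22,WW}. The field $Z$ is a special case of the one behind the Minkowski formulas in \cite{JWXZ}. Angle-corrected gradient functions such as $1/\bar u$, and weights depending on the distance to the boundary, are classical for capillary graphs \cite{Ura,Kor}. Fully nonlinear relatives of \eqref{ballflow} have been used to prove quermassintegral inequalities under convexity assumptions; see \cite{SWX,WeX} and, most recently, \cite{PS,GW}.

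\medskip
\emph{Outline.} Section \ref{sec2} collects the identities satisfied by $Z$, identifies \eqref{ballflow} with a case of \eqref{flow}, and reduces the flow to a scalar equation. Section \ref{sec31} contains the evolution equations. In Section \ref{sec32} we prove the gradient estimate and Theorems \ref{thmball} and \ref{thmmain}. Section \ref{sec33} treats the energy and the two corollaries.

\section{Capillary hypersurfaces in a conformal half-space}\label{sec2}

Quantities without a tilde are Euclidean. We write $D$ for the ambient derivative, and $\nabla,\dv,\Delta$ for the operators of the induced metric $g$ on $\Sigma$. The second fundamental form is defined by $D_X\nu=h(X)$, its trace is $H$, and $\mathring h=h-\frac Hng$. A superscript $T$ denotes tangential projection. Note that
\[
1-|\cos\theta|\le w=1+\cos\theta\ip{\nu}{e}\le2 .
\]
If $\mu$ is the outward conormal of $\partial\Sigma$ in $\Sigma$, the capillary condition gives
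\begin{equation}\label{conormal}
e=\sin\theta\,\mu-\cos\theta\,\nu\qquad\text{on }\partial\Sigma .
\end{equation}

\begin{prop}\label{Zprop}
Let $\Sigma\subset\overline{\R}{}^{n+1}_+$ be capillary with contact angle $\theta$, and let $\bar u=u/w$. Then $Z$ is tangent to $\Sigma$, and
\begin{align}
\dv Z&=nw-uH,\label{divZ}\\
h(Z)&=w^2\nabla\bar u,\label{hZ}\\
\dv (h(Z))&=Z(H)+wH-u|h|^2 .\label{divhZ}
\end{align}
Along $\partial\Sigma$ we have
\begin{equation}\label{bdry}
\ip{Z}{\mu}=0,\qquad h(Z,\mu)=0,\qquad \nabla_\mu\bar u=0 .
\end{equation}
On each cap $C_r$ we have $Z=0$.
\end{prop}

\begin{proof}
By \eqref{defs}, $\ip Z\nu=0$, so $Z=wx^T-u\cos\theta\,e^T$. We use
\begin{equation}\label{basic}
\nabla u=h(x^T),\quad \nabla w=\cos\theta\,h(e^T),\quad \nabla x^T=g-uh,\quad \nabla e^T=-\ip{e}{\nu}h .
\end{equation}
The first two formulas give \eqref{hZ}. With subscripts denoting components in an orthonormal frame of $\Sigma$, all four give
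\[
\nabla_iZ_j=wg_{ij}-uh_{ij}+\cos\theta\,h_{ik}(e_kx_j-x_ke_j).
\]
Since $h$ and $h^2$ are symmetric, the last term vanishes when contracted with $g_{ij}$ or $h_{ij}$. This proves \eqref{divZ} and, with the Codazzi equation, \eqref{divhZ}.

On $\partial\Sigma$ both $x$ and $\xi$ are orthogonal to $e$. Hence so is $Z$, and \eqref{conormal} gives $\ip Z\mu=0$. Differentiating $\ip\nu e=-\cos\theta$ in a direction $\tau$ tangent to $\partial\Sigma$ gives $\sin\theta\,h(\tau,\mu)=0$. Taking $\tau=Z$ and using \eqref{hZ}, we obtain \eqref{bdry}. Finally, on $C_r$ we have $x=r\xi$, so $u=rw$ and $Z=0$.
\end{proof}

By \eqref{divZ}, the normal speed in \eqref{flow} is
\begin{equation}\label{speed}
F=\Phi f-nG,\qquad\text{where}\quad f=nw-uH,\quad G=\ip{D\Phi}{Z}.
\end{equation}
The unit normal and the mean curvature with respect to $\tilde g$ are
\begin{equation}\label{conformal}
\tilde\nu=\Phi\nu,\qquad \tilde H=\Phi H-n\ip{D\Phi}{\nu}.
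\end{equation}

\begin{prop}\label{mobius}
Let $V=1-\ip{D\Phi}{x}/\Phi$ and $Y=\Phi Ve+\ip{D\Phi}{e}x$. Then
\begin{equation}\label{tildespeed}
F\nu=\big(nV+n\cos\theta\,\tilde g(Y,\tilde\nu)-\tilde H\,\tilde g(x,\tilde\nu)\big)\tilde\nu .
\end{equation}
If $\Phi=\frac12|x+E|^2$, the map
\[
y=\mathcal M(x)=-E+\frac{2(x+E)}{|x+E|^2}
\]
is an isometry from $(\overline{\R}{}^{n+1}_+,\tilde g)$ onto $\overline{\B}{}^{n+1}\setminus\{-E\}$, and it transforms \eqref{flow} into \eqref{ballflow} with $a=E$.
\end{prop}

\begin{proof}
By \eqref{conformal}, the bracket in \eqref{tildespeed} multiplied by $\Phi$ equals
\[
nw\big(\Phi-\ip{D\Phi}{x}\big)+nu\cos\theta\ip{D\Phi}{e}-\Phi uH+nu\ip{D\Phi}{\nu}=\Phi f-n\ip{D\Phi}{wx-u\xi}=F .
\]
For the second statement put $p=x+E$. We have $|y|^2=1-4x_{n+1}/|p|^2$ and $d\mathcal M=\Phi^{-1}R$, where $R$ is the reflection in $p^\perp$. So $\mathcal M$ is the claimed isometry. Next,
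\[
V=\frac{1-|x|^2}{|p|^2}=\ip yE,\qquad Y=\tfrac12|p|^2E-\ip pEp=\Phi\,RE,
\]
so that $d\mathcal M(Y)=E$. Since $y+E=2p/|p|^2$,
\[
d\mathcal M(x)=d\mathcal M(p)-d\mathcal M(E)=-(y+E)-\tfrac12|y+E|^2E+\ip{y+E}{E}(y+E)=X_E .
\]
The claim now follows from \eqref{tildespeed}, because $\mathcal M$ preserves angles.
\end{proof}

For the models in the table, $Y$ is a Killing field of $\tilde g$, and \eqref{tildespeed} is the form in which these flows usually appear. We will not use this fact.

We now pass to radial graphs. Extend $\Phi$ from $\widehat{C_{r_2}}$ to a smooth positive function on $\overline{\R}{}^{n+1}_+$; Proposition \ref{C0} will show that the choice of extension is irrelevant. Let $\sigma$ and $\nabla^0$ be the metric and connection of the hemisphere, whose outward conormal is $e$. For a graph $x=\exp(\varphi)z$, with $v=\sqrt{1+|\nabla^0\varphi|^2}$, we have
\[
\nu=\frac{z-\nabla^0\varphi}{v},\qquad u=\frac{|x|}{v},\qquad H=\frac1{|x|v}\Big(n-\Big(\sigma^{ij}-\frac{\varphi^i\varphi^j}{v^2}\Big)\varphi_{ij}\Big).
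\]
The flow is equivalent to $\partial_t\varphi=F/u$, that is, to
\begin{equation}\label{scalar}
\left\{\begin{aligned}
\partial_t\varphi&=Q(z,\varphi,\nabla^0\varphi,(\nabla^0)^2\varphi):=\frac{\Phi}{|x|}\dv_\sigma\Big(\frac{\nabla^0\varphi}{v}\Big)+q(z,\varphi,\nabla^0\varphi)&&\text{in }\Sp^n_+,\\
\ip{\nabla^0\varphi}{e}&=v\cos\theta&&\text{on }\partial\Sp^n_+,
\end{aligned}\right.
\end{equation}
where $q$ is a smooth function. This is a quasilinear parabolic equation with a conormal boundary condition, which is strictly oblique because $|\cos\theta|<1$. We use two standard facts about such problems; see \cite[Chapter V, \S7]{LSU} and \cite[Chapter XIII]{Lie}.
\begin{enumerate}
\item[(P1)] Smooth initial data satisfying the boundary condition generate a unique solution on a maximal interval $[0,T^*)$. It is $C^2$ in space up to $t=0$ and smooth for $t>0$.
\item[(P2)] If $|\varphi|+|\nabla^0\varphi|\le L$ on $[t_0,T^*)$ for some $t_0<T^*$, then $T^*=\infty$. For every $\epsilon>0$, each derivative of $\varphi$ is then bounded on $[t_0+\epsilon,\infty)$ in terms of $L$, $\epsilon$ and the equation.
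\end{enumerate}

\section{A priori estimates}\label{sec3}

In this section $\Sigma_t$ is the maximal star-shaped solution of \eqref{flow} under the hypotheses of Theorem \ref{thmmain}. The letters $c$ and $C$ denote positive constants depending only on $n,\theta,r_1,r_2,\Phi$.

\subsection{Evolution equations}\label{sec31}

At interior points, $\partial_t$ denotes the derivative along the normal trajectories. Define
\begin{equation}\label{L}
\Lc=\partial_t-\Phi u\Delta-\ip{\Phi Hx+2\Phi\bar u\nabla w+W}{\nabla\,\cdot\,},
\end{equation}
where
\[
W=n\big(\ip{D\Phi}{x}-\Phi\big)\cos\theta\,e-n\ip{D\Phi}{\xi}x-nuD\Phi .
\]
All that matters about $W$ is that it contains no curvature. For $\Phi=1$, the next formula is the one found in \cite{MWW}.

\begin{prop}\label{evol}
Let $\zeta=Z/w=x-\bar u\xi$. Along flow \eqref{flow},
\begin{equation}\label{evolu}
\Lc\bar u=\Phi\bar u^2|h|^2-\big(2\Phi-\ip{D\Phi}{\zeta}\big)\bar uH+n\big(\Phi-\ip{D\Phi}{\zeta}+D^2\Phi(\zeta,\zeta)\big).
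\end{equation}
\end{prop}

\begin{proof}
From $\partial_tx=F\nu$ and $\partial_t\nu=-\nabla F$ we get $\partial_tu=F-\ip{x}{\nabla F}$ and $\partial_tw=-\cos\theta\ip{e}{\nabla F}$. Hence
\[
\partial_t\bar u=\frac Fw-\frac{Z(F)}{w^2}.
\]
Inserting \eqref{speed} and using $Z(\Phi)=G$,
\begin{equation}\label{split}
\partial_t\bar u=\Phi\Big(\frac fw-\frac{Z(f)}{w^2}\Big)-\frac{fG}{w^2}+\frac n{w^2}\big(Z(G)-wG\big).
\end{equation}
We compute the three terms in turn. By \eqref{basic} and \eqref{hZ},
\begin{equation}\label{Zuw}
Z(u)=w^2\ip{x}{\nabla\bar u},\qquad Z(w)=w^2\cos\theta\ip{e}{\nabla\bar u}.
\end{equation}
By \eqref{hZ} and \eqref{divhZ},
\[
Z(H)=w^2\Delta\bar u+2w\ip{\nabla w}{\nabla\bar u}-wH+u|h|^2 .
\]
Since $Z(f)=nZ(w)-HZ(u)-uZ(H)$, it follows that
\begin{equation}\label{term1}
\frac fw-\frac{Z(f)}{w^2}=u\Delta\bar u+\ip{Hx-n\cos\theta\,e+2\bar u\nabla w}{\nabla\bar u}+n-2\bar uH+\bar u^2|h|^2 .
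\end{equation}
The second term is
\begin{equation}\label{term2}
-\frac{fG}{w^2}=-(n-\bar uH)\ip{D\Phi}{\zeta}.
\end{equation}
For the third, we have $Z(G)=D^2\Phi(Z,Z)+\ip{D\Phi}{D_ZZ}$ and
\[
D_ZZ=wZ+Z(w)x-Z(u)\xi-u\,h(Z).
\]
Using \eqref{Zuw} and \eqref{hZ} again,
\begin{equation}\label{term3}
\frac{Z(G)-wG}{w^2}=D^2\Phi(\zeta,\zeta)+\big\langle\cos\theta\ip{D\Phi}{x}e-\ip{D\Phi}{\xi}x-uD\Phi,\ \nabla\bar u\big\rangle .
\end{equation}
Substituting \eqref{term1}--\eqref{term3} into \eqref{split} gives \eqref{evolu}.
\end{proof}

The next proposition shows that a weight affects the leading terms only through its radial derivative.

\begin{prop}\label{weight}
Let $\psi$ be a smooth function on $\A$, and suppose that $\Sigma_t\subset\A$. At every interior point of $\Sigma_t$ where the function $P=\exp(\psi)\bar u$ has $\nabla P=0$,
\begin{equation}\label{evolP}
\exp(-\psi)\Lc P\ge\Phi\bar u^2|h|^2-\big(2\Phi-\ip{D\Phi}{x}+\Phi\ip{D\psi}{x}\big)\bar uH+n\Lambda-C_\psi\,\bar u\,(1+\bar u|h|),
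\end{equation}
where $C_\psi$ depends only on $n,\theta,r_1,r_2,\Phi$ and $\|\psi\|_{C^2(\A)}$.
\end{prop}

\begin{proof}
In $\A$ the quantities $\bar u$, $\bar u/u$, $\xi$, $Z$ and $W$ are bounded, and $|\nabla w|\le|h|$. Also $|F|\le C(1+\bar u|h|)$ by \eqref{speed}. We have
\begin{gather*}
\partial_t\psi=F\ip{D\psi}{\nu},\qquad \Delta\psi=\operatorname{tr}_\Sigma D^2\psi-H\ip{D\psi}{\nu},\\
\ip{x}{\nabla\psi}=\ip{D\psi}{x}-u\ip{D\psi}{\nu}.
\end{gather*}
Therefore \eqref{L} gives
\begin{equation}\label{Lpsi}
\big|\Lc\psi+\Phi H\ip{D\psi}{x}\big|\le C_\psi(1+\bar u|h|).
\end{equation}
By the product rule,
\[
\exp(-\psi)\Lc P=\Lc\bar u+\bar u\Lc\psi-\Phi u\big(2\ip{\nabla\bar u}{\nabla\psi}+\bar u|\nabla\psi|^2\big).
\]
Where $\nabla P=0$ we have $\nabla\bar u=-\bar u\nabla\psi$, so the last term equals $\Phi u\bar u|\nabla\psi|^2\ge0$. Finally, $|\zeta-x|\le2\bar u$, so replacing $\zeta$ by $x$ in \eqref{evolu} changes the right side by at most $C\bar u(1+\bar u|h|)$. Together with \eqref{Lpsi} and \eqref{Lambda}, this proves \eqref{evolP}.
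\end{proof}

\subsection{Gradient estimate and convergence}\label{sec32}

We begin with the height. Put $\eta=\varphi-\varphi_1$, so that $\eta=\log r$ at the points where $\Sigma_t$ meets $C_r$.

\begin{prop}\label{C0}
The function $\eta$ solves a linear problem
\begin{equation}\label{linear}
\partial_t\eta=\mathsf a^{ij}\eta_{ij}+\mathsf b^i\eta_i\quad\text{in }\Sp^n_+,\qquad \ip{\beta}{\nabla^0\eta}=0\quad\text{on }\partial\Sp^n_+,
\end{equation}
whose coefficients are smooth functions of $(z,\varphi,\nabla^0\varphi)$, with $(\mathsf a^{ij})>0$ and $\ip\beta e\ge1-|\cos\theta|$. Consequently $\max\eta$ is non-increasing, $\min\eta$ is non-decreasing, and $\Sigma_t\subset\A$. Moreover, the $\tilde g$-volume of $\widehat{\Sigma_t}$ is constant.
\end{prop}

\begin{proof}
Since $Z=0$ on every cap, $\varphi_1+\mathrm{const}$ is a static solution of \eqref{scalar} for every constant. Hence
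\[
Q(z,s,\nabla^0\varphi_1,(\nabla^0)^2\varphi_1)=0\qquad\text{for all }z\text{ and all }s\in\R .
\]
Subtract this identity, with $s=\varphi(z,t)$, from \eqref{scalar}. Writing $p_\tau=\nabla^0\varphi_1+\tau\nabla^0\eta$, we get the equation in \eqref{linear} with
\[
\mathsf a^{ij}=\frac{\Phi}{|x|v}\Big(\sigma^{ij}-\frac{\varphi^i\varphi^j}{v^2}\Big),\qquad \mathsf b^i=\int_0^1Q_{p_i}(z,\varphi,p_\tau,(\nabla^0)^2\varphi_1)\,d\tau .
\]
Subtracting the two boundary conditions gives
\[
\beta=e-\cos\theta\int_0^1\frac{p_\tau}{\sqrt{1+|p_\tau|^2}}\,d\tau .
\]
The maximum principle and the Hopf lemma yield the monotonicity of $\max\eta$ and $\min\eta$. For the volume, \eqref{bdry} gives
\[
\frac d{dt}\int_{\widehat{\Sigma_t}}\Phi^{-n-1}dx=\int_{\Sigma_t}\dv(\Phi^{-n}Z)\,dA=\int_{\partial\Sigma_t}\Phi^{-n}\ip Z\mu\,ds=0 .\qedhere
\]
\end{proof}

We come to the main estimate.

\begin{prop}\label{C1}
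For every $\theta\in(0,\pi)$, we have $u\ge c\min\{t,1\}$ on $\Sigma_t$ for all $t\in[0,T^*)$.
\end{prop}

\begin{proof}
\emph{Step 1: the weight.} Let $\Lambda_0=\min_\A\Lambda>0$, and set
\[
\psi_0=\log\frac{\Phi}{|x|^2},\qquad M=\frac{1+\max_\A|D\psi_0|}{\sin\theta},\qquad \delta=\frac1M\sqrt{\frac{\Lambda_0}{\max_\A\Phi}} .
\]
Define
\[
\chi=M\delta\exp(-x_{n+1}/\delta),\qquad \psi=\psi_0+\chi,\qquad P=\exp(\psi)\,\bar u>0 .
\]
The norm $\|\psi\|_{C^2(\A)}$ depends only on $n,\theta,r_1,r_2,\Phi$. Since $D\chi=M\exp(-x_{n+1}/\delta)\,e$, we have
\begin{equation}\label{chi}
D\chi=Me\quad\text{on }\{x_{n+1}=0\},\qquad |\ip{D\chi}{x}|=Mx_{n+1}\exp(-x_{n+1}/\delta)\le M\delta .
\end{equation}

\emph{Step 2: the boundary.} On $\partial\Sigma_t$, \eqref{bdry}, \eqref{conormal} and \eqref{chi} give
\[
\nabla_\mu P=P\ip{D\psi}{\mu}\ge P\big(M\sin\theta-|D\psi_0|\big)\ge P>0 .
\]
As $\mu$ points outward, the minimum of $P$ over $\Sigma_t$ is never attained on $\partial\Sigma_t$.

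\emph{Step 3: the interior.} We have $\Phi\ip{D\psi_0}{x}=\ip{D\Phi}{x}-2\Phi$, so the bracket multiplying $\bar uH$ in \eqref{evolP} reduces to $\Phi\ip{D\chi}{x}$. By \eqref{chi}, the inequality $|H|\le\sqrt n|h|$ and the choice of $\delta$,
\[
\Phi\,|\ip{D\chi}{x}|\,\bar u|H|\le\tfrac12\Phi\bar u^2|h|^2+\tfrac n2\Phi M^2\delta^2\le\tfrac12\Phi\bar u^2|h|^2+\tfrac n2\Lambda_0 .
\]
Since $\bar u$ is bounded, we also have
\[
C_\psi\bar u(1+\bar u|h|)\le\tfrac12\Phi\bar u^2|h|^2+C\bar u .
\]
Thus \eqref{evolP} gives $\exp(-\psi)\Lc P\ge\frac n2\Lambda_0-C\bar u$. In other words, there are constants $c_1,C_1>0$ such that
\begin{equation}\label{key}
\Lc P\ge c_1-C_1P\qquad\text{at every interior point where }\nabla P=0 .
\end{equation}

\emph{Step 4: conclusion.} Let $m(t)=\frac{c_1}{2C_1}(1-\exp(-C_1t))$, so that $m(0)=0$ and $m'=\frac{c_1}2-C_1m$. We have $P>m$ at $t=0$. Suppose that $\min_{\Sigma_t}P=m(t)$ at a first time $t>0$. By Step 2 the minimum is attained at an interior point. There $\nabla P=0$, $\Delta P\ge0$ and $\partial_tP\le m'$. Hence
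\[
\Lc P\le m'=\tfrac{c_1}2-C_1P,
\]
which contradicts \eqref{key}. So $P>m$ on $[0,T^*)$, and $u=w\exp(-\psi)P\ge c\min\{t,1\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmmain}}]
Proposition \ref{C0} bounds $\varphi$. Proposition \ref{C1} gives \eqref{gradest}, and hence bounds $v=|x|/u$ on $[t_0,T^*)$ for each $t_0>0$. By (P2), $T^*=\infty$. Applying (P2) with $t_0=\epsilon=\frac14$, we find that for $t\ge\frac12$ problem \eqref{linear} is uniformly parabolic and uniformly oblique, and that all derivatives of its coefficients are bounded. These bounds do not depend on $\Sigma_0$.

We claim that there is $\vartheta<1$, independent of $\Sigma_0$, with
\begin{equation}\label{oscdecay}
\osc\eta(\cdot,t+2)\le\vartheta\,\osc\eta(\cdot,t)\qquad\text{for all }t\ge\tfrac12 .
\end{equation}
Suppose not. Problem \eqref{linear} has no zeroth order term, so we may translate in time, subtract constants and rescale. This gives solutions $\eta_j$ on $\overline{\Sp}{}^n_+\times[0,2]$ of problems of the form \eqref{linear}, with uniform bounds on the coefficients, such that $0\le\eta_j\le1$ and $\osc\eta_j(\cdot,2)\to1$. By the Schauder estimates, a subsequence converges smoothly for $1\le t\le2$ to a solution $\eta_\infty$ of a problem of the same form. The limit takes values in $[0,1]$ and attains both $0$ and $1$ at time $2$. This contradicts the strong maximum principle and the Hopf lemma, and proves \eqref{oscdecay}.

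The intervals $[\min\eta(\cdot,t),\max\eta(\cdot,t)]$ are nested. By \eqref{oscdecay} they shrink exponentially fast to a point $\log r_\infty$. The Schauder estimates for \eqref{linear}, applied to $\eta-\log r_\infty$, then give \eqref{expconv}. The $\tilde g$-volume is preserved and is strictly increasing in $r$ along the family $\widehat{C_r}$, which identifies $r_\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmball}}]
After a rotation we may take $a=E$. Since $X_E$ vanishes at $\pm E$, the hypersurface $\Sigma_0$ avoids these points. By Proposition \ref{mobius}, $\mathcal M^{-1}(\Sigma_0)$ is a compact capillary hypersurface of the half-space with $\ip x\nu>0$. Its radial projection to $\overline{\Sp}{}^n_+$ is a local diffeomorphism of manifolds with boundary, hence a covering, hence a diffeomorphism. So it is a radial graph, and it lies in $\A$ for suitable $r_1<r_2$.

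For $\Phi=\frac12|x+E|^2$ we have $\Phi>0$ and $\Lambda=\frac12(1+|x|^2)>0$ on the closed half-space. Thus Theorem \ref{thmmain} applies. The hypersurfaces $\mathcal M(C_r)$ are the spherical caps and the flat disk around $a$ with contact angle $\theta$, and the theorem follows.
\end{proof}

The same proof applies when $\Phi$ is a multiple of $|x-x_0|^2$ for any point $x_0$ of the open lower half-space. Hence \eqref{flow} also converges for capillary hypersurfaces of the ball that are star-shaped with respect to a conformal dilation fixing any two points of $\Sp^n$, antipodal or not.

\subsection{Monotonicity of the energy}\label{sec33}

Convergence was proved without an energy. In constant curvature there is one, as in the special cases treated in \cite{WW,MWW,MW}. We include a short proof that covers all the models at once.

\begin{prop}\label{mono}
If $\Phi$ has the form \eqref{quadratic}, then along flow \eqref{flow}
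\begin{equation}\label{dissipation}
\frac d{dt}\mathcal E(\Sigma_t)=-\frac n{n-1}\int_{\Sigma_t}\Phi^{1-n}u\,|\mathring h|^2\,dA\le0 .
\end{equation}
\end{prop}

\begin{proof}
The boundary terms in the first variation of $\mathcal E$ cancel because of the capillary condition. The normal speed with respect to $\tilde g$ is $F/\Phi$, and the area element is $\Phi^{-n}dA$. So by \eqref{bdry},
\[
\frac d{dt}\mathcal E=\int_{\Sigma_t}\tilde H\dv(\Phi^{-n}Z)\,dA=-\int_{\Sigma_t}\Phi^{-n}Z(\tilde H)\,dA .
\]
Since $D^2\Phi(Z,\nu)=\alpha\ip Z\nu=0$, formula \eqref{conformal} gives
\[
Z(\tilde H)=\Phi Z(H)-n\,\mathring h(Z,\nabla\Phi).
\]
By \eqref{divZ} and \eqref{divhZ}, $\dv(\mathring h(Z))=\frac{n-1}nZ(H)-u|\mathring h|^2$. Therefore
\[
\dv\big(\Phi^{1-n}\mathring h(Z)\big)=\frac{n-1}n\,\Phi^{-n}Z(\tilde H)-\Phi^{1-n}u|\mathring h|^2 .
\]
The left side integrates to zero by \eqref{bdry}, and \eqref{dissipation} follows.
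\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{corforms} and \ref{coriso}}]
For a geodesic ball, either $\kappa\ge0$, or $K>0$ and so $\lambda>|\kappa|$. In both cases $\Phi$ and $\Lambda$ are positive on the closed half-space. The same is true for the horoball. Every radial graph lies in some shell $\A$, so Theorem \ref{thmmain} applies. In the remaining cases $\Phi>0$ on $\widehat{C_{r_2}}$ by assumption, and the table shows that $\Lambda>0$ there. This proves Corollary \ref{corforms}.

Now run the flow from $\Sigma$. It converges to the cap $C_r$ with the same enclosed volume. Integrating \eqref{dissipation} gives
\[
\mathcal E(\Sigma)-\mathcal E(C_r)=\frac n{n-1}\int_0^\infty\!\!\int_{\Sigma_t}\Phi^{1-n}u\,|\mathring h|^2\,dA\,dt\ge0 .
\]
If equality holds, then $\mathring h=0$ for all $t>0$, and by (P1) also at $t=0$. Since umbilicity is conformally invariant, $\Sigma$ is totally umbilical with respect to $\tilde g$.
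\end{proof}

\end{document}
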